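\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Am}{\mathsf{A}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Tm}{\mathsf{T}}
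\newcommand{\Erdos}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Reinfection precludes exact ODE descriptions]{Reinfection precludes exact ODE descriptions of epidemics on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On locally tree-like graphs, the large-population limit of the SIR epidemic with time-varying rates is described exactly by a few ODEs. We prove that no such description exists for the SIS epidemic: no finite system of ODEs, whatever its variables and right-hand side, reproduces the limiting prevalence for all time-varying infection rates. This holds on sparse \Erdos\ graphs, random regular graphs, configuration models with all moments, and every bounded-degree local limit with unbounded components. It extends to SIRS, SEIRS and every compartmental model with a reinfection cycle, for almost all values of the remaining rates. For the standard models with one susceptible state, it follows that an exact description on locally tree-like graphs exists if and only if there is no reinfection. The obstruction persists when the rates are constant and generic. On regular trees and on $\Z^d$ the prevalence is then generated by no polynomial system of ODEs, and on the \Erdos\ graph the SIS prevalence satisfies no algebraic differential equation.
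\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Models, Results and Proof Techniques.}
In the Susceptible-Infected-Susceptible (SIS) model, or contact process, each vertex of a graph is susceptible or infected. An infected vertex recovers at rate $\rho$, and it infects each susceptible neighbor at a rate $\beta_t$ that may change with the season or with interventions. The SIRS and SEIRS models add a period of immunity and a latent period. The basic observable is the fraction $y(t)$ of individuals who are not susceptible at time $t$, in the limit of a large sparse network. The derivative of $y$ involves pairs of vertices, the derivatives of the pair densities involve triples, and so on. The \emph{closure problem} asks whether this hierarchy can be replaced, without error, by finitely many ordinary differential equations (ODEs).

If immunity is permanent and the network is locally tree-like, it can. Cocomello and Ramanan \cite{CR} give three ODEs for the SIR model, and four for the SEIR model, that determine the limit for all time-varying rates. They indicate that their method extends to other compartmental models provided nobody returns to the susceptible state, and they ask how far such an approach can be taken. For models with reinfection, many closed systems have been proposed and none is known to be exact. The failure of these particular systems leaves open the possibility that a better choice of variables would succeed.

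We show that no choice succeeds. There are three main results.
\begin{enumerate}[label=(\roman*)]
\item For every $N$ there is $\varepsilon_N>0$ such that every system of $N$ ODEs driven by $\beta$ misses the SIS prevalence by at least $\varepsilon_N$ for some $\beta$ (Theorem \ref{thm:main}). The system is only required to be well posed, and the network need not be tree-like. The same holds for any compartmental model with a reinfection cycle, for almost all values of the other rates. Thus the restriction in \cite{CR} is necessary as well as sufficient (Corollary \ref{cor:dichotomy}).
\item For generic constant rates, on regular trees and on $\Z^d$, the prevalence in such a model is not generated by any polynomial system of ODEs (Theorem \ref{thm:regular}). This excludes all systems built from elementary functions that are regular at the initial state.
\item For all constant rates and all but countably many mean degrees, the SIS prevalence on the \Erdos\ graph satisfies no algebraic differential equation (Theorem \ref{thm:ER}).
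\end{enumerate}

The proof of (i) treats $\beta$ as the input of a control system. An ODE retains only $N$ numbers about the past input. We show that the epidemic retains arbitrarily many, all of which affect the future prevalence. The key step is an infinite rank property (Proposition \ref{prop:rank}). Iterated commutators of the infection and recovery generators create correlations between two vertices at any prescribed distance, and other commutators detect them. By the mass transport principle the pairing between the two families is a Gram matrix, so no cancellation can occur. The Borsuk--Ulam theorem then yields two past inputs that the ODE confuses and the epidemic distinguishes.

For (ii), we reduce the Taylor coefficients of $y$ modulo a prime. A polynomial system would force them to satisfy a linear recurrence. We show that this would make the generating function of a two-particle random walk rational, which it is not. For (iii), we expand $y$ in powers of the mean degree. An algebraic differential equation would confine the decay rates of the epidemic on finite trees to a fixed number field, and the decay rates on stars are too small for that.

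\medskip
\noindent{\bf Discussion of Prior Work.}
Exact ODEs for the SIR model on configuration models were proposed by Volz \cite{Volz} and justified in \cite{DDMT,JLW}. Related descriptions are the message passing equations of \cite{KN}, the edge-based models of \cite{MSV}, and the equations on finite trees of \cite{SKWS}. Time-varying rates and the SEIR model are treated in \cite{CR}, on the basis of the hydrodynamic limit theorem of \cite{GR}. Cocomello, Davydov and Ramanan \cite{CDR} study finite ODE systems for jump processes under an acyclicity assumption on the transitions, which excludes the models considered here. Kiss, Kenah and Rempa{\l}a \cite{KKR} determine the degree distributions for which the pairwise SIR closure is exact.

For the SIS model one has pair approximations \cite{EK}, effective degree models \cite{LMDW}, approximate master equations \cite{Gleeson} and, recently, pair approximations with memory \cite{CM}; see \cite{KMS} for a general account. The treatment of waning immunity and the validation of approximation schemes are two of the challenges listed in \cite{Pellis}. To our knowledge, no earlier result excludes all finite closures.

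Several of our tools come from other fields. The rank condition that we verify is the negation of the finite Lie rank condition in Fliess's realization theory \cite{Fliess}. Lie algebras were used in \cite{HMS} to exclude finite-dimensional filters, and the Borsuk--Ulam theorem is used for lower bounds on nonlinear approximation in \cite{DHM}. Congruences for Taylor coefficients of solutions of ODEs are classical \cite{Carlitz}, and our argument for $\Z^d$ uses Lucas-type congruences as in \cite{SW}. Lemma \ref{lem:HO} adapts arguments of Hurwitz \cite{Hurwitz} and Ostrowski \cite{Ostrowski}. Operator expansions for the contact process appear in \cite{JD}. The idea of detecting unsolvability through an expansion in an auxiliary parameter is due to Guttmann and Enting \cite{GE}; see \cite{Rechnitzer} for a rigorous instance.

\medskip
\noindent{\bf Organization of the Paper.}
Section \ref{sec:varying} defines the models and states the results for time-varying rates. Section \ref{sec:constant} states those for constant rates. The proofs are in Section \ref{sec:proofs}, except for the infinite rank property, which is proved in Section \ref{sec:rank}. Appendix \ref{app:closure} derives the ODEs for models without reinfection, and Appendix \ref{app:star} contains an estimate on stars.

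\subsection{Notation}
Graphs are simple and locally finite. We write $v\sim w$ for adjacency, $B_r(v)$ for the ball of radius $r$, and $\T_d$ for the $d$-regular tree. For a law $\theta$ on the nonnegative integers with finite positive mean, $\mathrm{UGW}(\theta)$ is the Galton--Watson tree in which the root has offspring law $\theta$ and the other vertices have offspring law $\hat\theta(k)=(k+1)\theta(k+1)/\sum_i i\theta(i)$. A connected random rooted graph $(G,o)$ is \emph{unimodular} if it satisfies the mass transport principle
\[
\E\sum_v M(G,o,v)=\E\sum_v M(G,v,o)
\]
for all nonnegative isomorphism-invariant $M$. Local limits of finite graphs are unimodular \cite{AL}. A function of a configuration is \emph{local} if it depends on finitely many vertices.

Let $\mathcal A$ be the algebra of real polynomials in two noncommuting letters $e_0,e_1$, and write $(\ad X)Y=[X,Y]=XY-YX$. A \emph{Lie polynomial} is a linear combination of the letters and their iterated brackets.

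\section{Results on Time-Varying Rates}\label{sec:varying}

\subsection{Compartmental Models}
A \emph{compartmental model} consists of a finite set $\X$ of states, containing a susceptible state $S$ and an entry state $E\ne S$, and two lists of transitions. Each \emph{spontaneous transition} $a\to a'$ has a rate $q_{aa'}>0$. Each \emph{contact transition} $(a\to a'\,|\,i)$ has a weight $b_{aa'i}>0$. Unlisted transitions have coefficient zero, and $(b,q)$ denotes the vector of listed coefficients. Given a graph and a continuous positive function $\beta$, a vertex $v$ in state $a$ jumps to $a'$ at time $t$ at rate
\[
q_{aa'}+\beta_t\sum_{i\in\X}b_{aa'i}\,\big|\{w\sim v: X_w(t-)=i\}\big|.
\]
The initial states are i.i.d., equal to $E$ with probability $p$ and to $S$ otherwise. The number $p\in(0,1]$ is fixed throughout. In the SIS model, $\X=\{S,I\}$, $E=I$, and the transitions are $(S\to I\,|\,I)$ with weight $1$ and $I\to S$ with rate $\rho$.

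\begin{definition}\label{def:cycle}
A \emph{reinfection cycle} is a sequence of distinct states $a_1=E,a_2,\dots,a_m$, all different from $S$, together with an index $j$, such that $(S\to a_1\,|\,a_j)$ is a contact transition and $a_1\to a_2,\ \dots,\ a_{m-1}\to a_m,\ a_m\to S$ are spontaneous transitions.
\end{definition}

The SIS, SEIS, SIRS and SEIRS models have reinfection cycles. So do models obtained from them by adding states and transitions, for example to describe vaccination or further strains.

\begin{assumption}\label{assu:graph}
The random rooted graph $(G,o)$ is unimodular. Either its degrees are bounded by a constant, or it is a $\mathrm{UGW}(\theta)$ tree and $\theta$ has all moments. For every $r$, with positive probability some vertex is at distance $r$ from $o$.
\end{assumption}

For $\mathrm{UGW}(\theta)$ the last condition says that $\theta(k)>0$ for some $k\ge2$. The assumption covers the local limits of sparse \Erdos\ graphs, of random regular graphs of degree at least two, of configuration models with all moments, and of boxes in $\Z^d$. By \cite{GR}, the process on $G$ is well defined, and if finite graphs converge locally in probability to $(G,o)$, then the fraction of their vertices that are not susceptible at time $t$ converges in probability to
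\[
y^\beta(t):=\P(X_o(t)\ne S).
\]
The probability averages over both the graph and the dynamics. We call $y^\beta$ the \emph{prevalence}.

\subsection{Non-existence of Exact Closures}
Fix $T>0$ and $0<\beta_-<\beta_+$. Let $\mathcal B$ be the set of continuous functions $\beta:[0,T]\to[\beta_-,\beta_+]$, with the uniform metric.

\begin{definition}\label{def:closure}
An \emph{$N$-dimensional closure} is a system
\begin{equation}\label{eq:closure}
\dot x(t)=F(t,x(t),\beta_t),\qquad x(0)=x_0\in\R^N,\qquad \hat y^\beta(t)=h(t,x(t),\beta_t),
\end{equation}
that is well posed in the following sense. For every $\beta\in\mathcal B$ and $t\le T$ there is exactly one solution $x^\beta$ on $[0,t]$, and $x^\beta(t)$ is jointly continuous in $(\beta,t)$. The closure is \emph{exact} if $\hat y^\beta=y^\beta$ for all $\beta\in\mathcal B$.
\end{definition}

The function $h$ is arbitrary. The data $F,h,x_0$ may depend in any way on the law of $G$, on $p$ and on $(b,q)$, and the coordinates of $x$ need not have a probabilistic meaning. A description that allows all rates to vary in time, as in \cite{CR}, gives a closure when the rates other than $\beta$ are frozen.

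\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{assu:graph} holds and that the model has a reinfection cycle. For Lebesgue almost every $(b,q)$, the following is true. For every $N$ there is $\varepsilon_N>0$ such that every $N$-dimensional closure satisfies
\[
\sup_{\beta\in\mathcal B}\ \sup_{t\le T}\ \big|\hat y^\beta(t)-y^\beta(t)\big|\ \ge\ \varepsilon_N .
\]
If the model consists of the cycle alone, this is true whenever its spontaneous rates are linearly independent over $\Q$. In particular, it is true for the SIS model with any $\rho>0$.
\end{theorem}

The proof is given in Section \ref{sec:proof-main}.

\begin{remark}
The horizon $T$ and the range $\beta_+-\beta_-$ may be arbitrarily small. The last condition in Assumption \ref{assu:graph} cannot be dropped. If the degrees and the radius of $G$ are both bounded, then $G$ takes finitely many values, and the forward Kolmogorov equations form an exact closure.
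\end{remark}

\subsection{Characterization of the Models with Exact Closures}
Call a model \emph{standard} if the following hold.
\begin{itemize}
\item The contact transitions are $(S\to E\,|\,i)$, where $i$ ranges over a nonempty set $\mathcal I\subset\X\setminus\{S\}$ of infectious states.
\item No spontaneous transition leaves $S$, and every state other than $S$ can be reached from $E$ by spontaneous transitions.
\item Every path of spontaneous transitions from $E$ to $S$ meets $\mathcal I$.
\end{itemize}
This class contains the SI, SIR, SEIR, SIS, SIRS and SEIRS models, and their versions with several stages or with asymptomatic and hospitalized states.

\begin{corollary}\label{cor:dichotomy}
Consider a standard model on a $\mathrm{UGW}(\theta)$ tree satisfying Assumption \ref{assu:graph}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item No transition leads into $S$.
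\item For every $(b,q)$ there is an exact closure.
\item There is an exact closure for a set of $(b,q)$ of positive Lebesgue measure.
\end{enumerate}
\end{corollary}

\begin{proof}
That (a) implies (b) is essentially known \cite{CR,KN,MSV}; a proof is in Appendix \ref{app:closure}. Clearly (b) implies (c). If (a) fails, then a shortest path of spontaneous transitions from $E$ to $S$ is a reinfection cycle, and (c) fails by Theorem \ref{thm:main}.
\end{proof}

\section{Results on Constant Rates}\label{sec:constant}

In this section $\beta$ is constant, and we write $y$ for $y^\beta$. A single curve is trivially the output of the system $\dot x=1$, $\hat y=y(x)$, so the form of the equations must now be restricted.

\subsection{Regular Trees and Lattices}
We say that $y$ is \emph{generated by a polynomial system} if $y(t)=h(x(t))$ on some interval $[0,\delta)$, where $\dot x=F(x)$, $x(0)=x_0\in\R^N$, and $h$ and the components of $F$ are real polynomials. This class is large. Suppose that a system is built from $t$ and $x$ by arithmetic operations, exponentials, logarithms and real powers, each applied at a point where it is analytic when $t=0$. Then it becomes polynomial once the intermediate expressions, and reciprocals where needed, are adjoined as variables. In particular, the class contains every moment closure with a rational right-hand side whose denominators do not vanish initially.

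\begin{theorem}\label{thm:regular}
Let $G$ be $\T_d$ with $d\ge2$, or $\Z^d$ with $d\ge1$. Suppose that the model has a reinfection cycle, that $\beta\equiv1$, and that the entries of $(b,q)$ are algebraically independent over $\Q(p)$. Then $y$ is not generated by a polynomial system. For the SIS model, the same conclusion holds whenever $\beta/\rho$ is transcendental over $\Q(p)$.
\end{theorem}

The proof is given in Section \ref{sec:proof-regular}. The hypothesis holds for almost every $(b,q)$, and in the SIS model for all but countably many $\beta/\rho$. On $\T_d$ the system in Appendix \ref{app:closure} is polynomial. Hence, on random regular graphs, the dichotomy of Corollary \ref{cor:dichotomy} also holds for constant rates and polynomial systems.

\subsection{\Erdos\ Graphs}
Here we can exclude singular equations as well, and the rates are arbitrary.

\begin{theorem}\label{thm:ER}
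Consider the SIS model with constant rates $\beta,\rho>0$ on the $\mathrm{UGW}(\mathrm{Poisson}(c))$ tree, the local limit of the \Erdos\ graph with mean degree $c$. Suppose that $c$ is transcendental over $\Q(\beta/\rho,p)$. Then $y$ is infinitely differentiable, and there is no nonzero complex polynomial $P$ such that
\[
P\big(t,y(t),y'(t),\dots,y^{(r)}(t)\big)=0
\]
on an interval $[0,\delta)$.
\end{theorem}

The proof is given in Section \ref{sec:proof-ER}.

\begin{remark}
We do not know whether the countably many exceptional values in the SIS statements of this section can be removed, and we do not determine the order of $\varepsilon_N$. Our results concern the time course of the epidemic, and say nothing about formulas for its threshold or its equilibrium.
\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Preliminary Results}
Let $\eta^{v,a}$ be the configuration $\eta$ with the state of $v$ changed to $a$. The generator at time $t$ is $L_0+\beta_tL_1$, where, for local $f$,
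\[
L_0f(\eta)=\sum_{v}\sum_{a}q_{\eta_va}\,[f(\eta^{v,a})-f(\eta)],\qquad
L_1f(\eta)=\sum_v\sum_{w\sim v}\sum_{a}b_{\eta_va\eta_w}\,[f(\eta^{v,a})-f(\eta)].
\]
For a function $g$ on $\X$ write $g_v(\eta)=g(\eta_v)$. Let $\nu=\one_{\X\setminus\{S\}}$, and let $\mu$ denote expectation under the initial product measure. Define a linear functional on $\mathcal A$ by
\[
\Lambda(W):=\E\big[\mu\big(W(L_0,L_1)\,\nu_o\big)\big].
\]
For a word $W=e_{i_1}\cdots e_{i_k}$, of length $|W|=k$, and a bounded function $\beta$, let
\[
I_W(\beta,t):=\int_{0<s_1<\dots<s_k<t}\beta_{s_1}^{i_1}\cdots\beta_{s_k}^{i_k}\,ds .
\]
The next lemma is the Chen--Fliess expansion of the prevalence.

\begin{lemma}\label{lem:expansion}
Under Assumption \ref{assu:graph}, $\Lambda(W)$ is finite and is a polynomial in $(b,q)$. For every $n$ there is $C_n$ such that, for all $\beta\in\mathcal B$ and $t\le T$,
\begin{equation}\label{eq:expansion}
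\Big|y^\beta(t)-\sum_{|W|\le n}\Lambda(W)I_W(\beta,t)\Big|\le C_nt^{n+1}.
\end{equation}
If $\beta$ is constant, then $y$ is infinitely differentiable and $y^{(n)}(0)=\Lambda((e_0+\beta e_1)^n)$.
\end{lemma}

\begin{proof}
If $f$ depends only on $B_r(o)$, then $L_if$ depends only on $B_{r+1}(o)$, and $\|L_if\|_\infty\le C|B_{r+1}(o)|^2\|f\|_\infty$. By Assumption \ref{assu:graph}, $|B_r(o)|$ has all moments. Hence $\E\|W(L_0,L_1)\nu_o\|_\infty<\infty$ for every word $W$. Dynkin's formula, applied conditionally on $G$ to $f=W(L_0,L_1)\nu_o$, gives
\[
\E f(X(t))=\Lambda(W)+\int_0^t\E\big[(L_0f+\beta_sL_1f)(X(s))\big]\,ds .
\]
Iterating this identity, starting from the empty word, proves the last two claims. The first follows because $L_0$ and $L_1$ are linear in $(b,q)$.
\end{proof}

Now suppose that the model has a reinfection cycle. The \emph{cycle model} has the states $S,a_1,\dots,a_m$ and only the transitions of Definition \ref{def:cycle}. Its contact transition has weight $1$, and $a_l\to a_{l+1}$ has rate $q_l$, where $a_{m+1}=S$. If the coefficients of all other transitions in the original model are set to zero, then $\Lambda$ reduces to the functional of the cycle model, because $\mu$ is supported on $\{S,a_1\}^V$, where $V$ is the vertex set.

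The following computations for the cycle model are valid over any field in which $q_1,\dots,q_m$ are distinct and nonzero. Let $Q$ be the generator of a single vertex, so that $Qg(S)=0$ and $Qg(a_l)=q_l(g(a_{l+1})-g(a_l))$. It has an eigenbasis $1,\phi^1,\dots,\phi^m$ with eigenvalues $0,-q_1,\dots,-q_m$, where $\phi^l$ is supported on $\{a_1,\dots,a_l\}$ and $\phi^l(a_l)=1$. The \emph{monomials} $\prod_{v\in A}\phi^{l_v}_v$, with $A$ finite, form a basis of the local functions. They are eigenfunctions of $L_0$ with eigenvalues $-\sum_{v\in A}q_{l_v}$. Put
\[
\phi:=\phi^j,\qquad \chi_A:=\prod_{v\in A}\phi_v,\qquad
\kappa:=\prod_{l<j}\frac{q_l}{q_l-q_j},\qquad \alpha:=\prod_{l>j}\frac{q_l}{q_l-q_j}.
\]
Let $\pi$ be the projection onto the span of the $\chi_A$ along the other monomials. With $e(A)$ the number of edges inside $A$, define
\begin{gather*}
J_+\chi_A=\sum_{\substack{v\in A,\ w\notin A\\ v\sim w}}\chi_{A\cup\{w\}},\qquad
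J_-\chi_A=\sum_{\substack{v\in A,\ w\in A\\ v\sim w}}\chi_{A\setminus\{v\}},\\
J_0\chi_A=\sum_{\substack{v\in A,\ w\notin A\\ v\sim w}}\chi_{(A\setminus\{v\})\cup\{w\}}-2\alpha\,e(A)\chi_A .
\end{gather*}
The sums are over ordered pairs $(v,w)$. If $A$ is viewed as a set of particles, then $J_+$ creates a particle, $J_-$ merges two, and $J_0$ moves one. For the SIS model, $\phi=\nu$ and $\kappa=\alpha=1$.

\begin{lemma}\label{lem:sector}
In the cycle model, $\phi(a_1)=\kappa$ and $\mu(\chi_A)=(p\kappa)^{|A|}$. The coefficient of $\phi$ in the expansion of $\nu$ is $\alpha$, and
\begin{equation}\label{eq:resolvent}
\big((z-Q)^{-1}\nu\big)(a_1)=\frac1z\Big(1-\prod_{l=1}^m\frac{q_l}{z+q_l}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:sector}
\pi L_1\chi_A=\kappa\,(J_-+J_0-\alpha J_+)\chi_A .
\end{equation}
\end{lemma}

\begin{proof}
For $l<j$ the eigenvalue equation reads $\phi(a_l)=q_l\phi(a_{l+1})/(q_l-q_j)$. This gives $\phi(a_1)=\kappa$ and the formula for $\mu(\chi_A)$. The function $g=(z-Q)^{-1}\nu$ vanishes at $S$ and satisfies
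\[
1-zg(a_l)=\frac{q_l}{z+q_l}\big(1-zg(a_{l+1})\big),
\]
which gives \eqref{eq:resolvent}. The residue of \eqref{eq:resolvent} at $z=-q_j$ is $\alpha\kappa$. It also equals $\phi(a_1)$ times the coefficient of $\phi$ in $\nu$, so this coefficient is $\alpha$.

Let $\iota=\one_{\{a_j\}}$. Then $\iota\phi=\iota$. The coefficient of $\phi$ in $\iota$ is $1$, since $\iota-\phi$ is supported on $\{a_1,\dots,a_{j-1}\}$. If each of the functions $g^v$ vanishes at $S$, then
\begin{equation}\label{eq:L1}
L_1\prod_{v\in A}g^v_v=\sum_{v\in A}\sum_{w\sim v}g^v(a_1)\,(1-\nu_v)\,\iota_w\prod_{v'\in A\setminus\{v\}}g^{v'}_{v'} .
\end{equation}
Take $g^v=\phi$ and apply $\pi$. Whether or not $w\in A$, the term indexed by $(v,w)$ becomes $\kappa(\chi_{(A\setminus\{v\})\cup\{w\}}-\alpha\chi_{A\cup\{w\}})$. Summing over $(v,w)$ gives \eqref{eq:sector}.
\end{proof}

The main ingredient in the proof of Theorem \ref{thm:main} is the following infinite rank property. It is proved in Section \ref{sec:rank}.

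\begin{proposition}\label{prop:rank}
Suppose that Assumption \ref{assu:graph} holds, and consider the cycle model with $q_1,\dots,q_m$ linearly independent over $\Q$. For every $K$ there are Lie polynomials $P_1,\dots,P_K$ and elements $W_1,\dots,W_K\in\mathcal A$ such that
\begin{equation}\label{eq:rank}
\det\big[\Lambda(P_iW_k)\big]_{i,k=1}^K\ne0 .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}
Fix one choice of rates as in Proposition \ref{prop:rank}, and the corresponding $P_i,W_k$ for each $K$. In the original model, the determinant in \eqref{eq:rank} is a polynomial in $(b,q)$, and it does not vanish at the point that corresponds to the cycle model. Thus, for almost every $(b,q)$, \eqref{eq:rank} holds for all $K$. For a model that consists of the cycle alone, the proposition applies directly, since the weight of the contact transition can be absorbed into $\beta$. It therefore suffices to show that \eqref{eq:rank}, with $K=N+2$, implies the stated bound.

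\smallskip
\noindent\emph{Step 1: A nonzero formal Jacobian.}
Let $Z_\pm=e_0+\beta_\pm e_1$. These two elements generate the same algebra and the same Lie algebra as $e_0,e_1$. By multilinearity of the determinant, we may assume that each $P_i$ is an iterated bracket in $Z_\pm$, of degree $m_i\geq 1$ say, and that each $W_k$ is a word in $Z_\pm$.

There is a finite product $g_i(\epsilon)$ of formal exponentials $e^{\pm\epsilon Z_+},e^{\pm\epsilon Z_-}$ such that $g_i(\epsilon)=1+\epsilon^{m_i}P_i+O(\epsilon^{m_i+1})$. This follows by induction, since the group commutator of two such products corresponds to the bracket. For $g=g_1(\epsilon_1)\cdots g_K(\epsilon_K)$ we have
\[
\partial_{\epsilon_i}g=m_i\epsilon_i^{m_i-1}\big(P_i+\text{terms of positive degree in }\epsilon_1,\dots,\epsilon_K\big).
\]
By \eqref{eq:rank}, the formal series $\det[\partial_{\epsilon_i}\Lambda(gW_k)]$ is therefore nonzero. Give each exponential factor of $g$ its own variable, so that $g$ arises from a product
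\[
\mathcal E(\mathbf t)=e^{t_1Z_{\sigma_1}}\cdots e^{t_LZ_{\sigma_L}},\qquad \sigma_l\in\{+,-\},
\]
by substitutions $t_l=\pm\epsilon_i$. By the chain rule, there are indices $l_1,\dots,l_K$ such that the series $\det[\partial_{t_{l_i}}\Lambda(\mathcal E(\mathbf t)W_k)]$ is nonzero.

Next, replace each letter $Z_\pm$ of $W_k$ by $e^{sZ_\pm}$, with a new variable $s$ for each letter and each $k$. Call the result $\mathcal E_k(\mathbf s^k)$, and set
\[
\Phi_k(\mathbf t,\mathbf s^k):=\Lambda\big(\mathcal E(\mathbf t)\,\mathcal E_k(\mathbf s^k)\big),\qquad
\Delta(\mathbf t,\mathbf s):=\det\big[\partial_{t_{l_i}}\Phi_k\big]_{i,k=1}^K ,
\]
where $\mathbf s=(\mathbf s^1,\dots,\mathbf s^K)$. The coefficient in $\Delta$ of the product of all the variables in $\mathbf s$ is the previous determinant. Hence $\Delta\ne0$.

\smallskip
\noindent\emph{Step 2: A sphere of distinguishable inputs.}
Let $M$ be the lowest total degree occurring in $\Delta$. Choose a point $(\mathbf t_*,\mathbf s_*)$ with positive coordinates at which the part of degree $M$ does not vanish. Put $n=2M+2$, and let $\Psi_k$ be the truncation of $\Phi_k$ to total degree at most $n$. For small $\epsilon>0$ and $\tau\in\R^K$, let $\mathbf t(\tau)$ be obtained from $\epsilon\mathbf t_*$ by adding $\tau_i$ to the coordinate $l_i$, and set
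\[
\Psi(\tau):=\big(\Psi_k(\mathbf t(\tau),\epsilon\mathbf s_*^k)\big)_{k=1}^K .
\]
The Jacobian determinant of $\Psi$ at $0$ is a nonzero multiple of $\epsilon^M$, up to $O(\epsilon^{M+1})$. The first and second derivatives of $\Psi$ are bounded on the unit ball, uniformly in small $\epsilon$. The least singular value of the Jacobian at $0$ is thus at least $c_1\epsilon^M$, for some $c_1>0$. By Taylor's formula, for small $\epsilon$,
\begin{equation}\label{eq:gap}
|\Psi(\tau)-\Psi(-\tau)|\ge c_1\epsilon^{2M+2}\qquad\text{on the sphere }\mathcal S:=\{|\tau|=\epsilon^{M+2}\}.
\end{equation}

For $\tau\in\mathcal S$ all coordinates of $\mathbf t(\tau)$ are positive. Consider the step function that takes the values $\beta_{\sigma_1},\dots,\beta_{\sigma_L}$ for the durations $\mathbf t(\tau)$, and then the values prescribed by the letters of $W_k$ for the durations $\epsilon\mathbf s_*^k$. Extend it to $\R$ by its first and last values. Let $u(\tau)$ and $u_k$ be the sums of the coordinates of $\mathbf t(\tau)$ and of $\epsilon\mathbf s_*^k$. Both are $O(\epsilon)$, so $u(\tau)+u_k\le T$ for small $\epsilon$. For this step function and $t=u(\tau)+u_k$, the sum in \eqref{eq:expansion} is exactly the $k$th coordinate of $\Psi(\tau)$.

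Let $\beta^{\tau,k}_t$ be the average of the step function over $[t-\delta,t]$, where $\delta$ is smaller than all the durations. Then $\beta^{\tau,k}\in\mathcal B$, and it depends continuously on $\tau$. The averaging changes the step function by $O(\delta)$ in $L^1$, so it changes the sum in \eqref{eq:expansion} by $O(\delta)$. The error in \eqref{eq:expansion} is $O(\epsilon^{2M+3})$. Fix $\epsilon$ small and then $\delta$ small. By \eqref{eq:gap}, there is $\varepsilon_N>0$ such that
\begin{equation}\label{eq:truegap}
\max_k\Big|y^{\beta^{\tau,k}}\big(u(\tau)+u_k\big)-y^{\beta^{-\tau,k}}\big(u(-\tau)+u_k\big)\Big|\ge2\varepsilon_N\qquad\text{for all }\tau\in\mathcal S .
\end{equation}

\smallskip
\noindent\emph{Step 3: Two inputs that the closure confuses.}
Take any $N$-dimensional closure. The restriction of $\beta^{\tau,k}$ to $[0,u(\tau)]$ does not depend on $k$. By uniqueness, neither does the state $\xi(\tau):=x^{\beta^{\tau,k}}(u(\tau))$. The map $\tau\mapsto(u(\tau),\xi(\tau))$ is continuous from the $(N+1)$-dimensional sphere $\mathcal S$ to $\R^{N+1}$. By the Borsuk--Ulam theorem, there is $\tau\in\mathcal S$ with $u(\tau)=u(-\tau)$ and $\xi(\tau)=\xi(-\tau)$.

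For every $k$, the inputs $\beta^{\tau,k}$ and $\beta^{-\tau,k}$ agree from time $u(\tau)$ on. By uniqueness, so do the two solutions of \eqref{eq:closure}, and hence their outputs. In view of \eqref{eq:truegap}, one of these outputs has an error of at least $\varepsilon_N$. \qed

\subsection{Proofs Related to Constant Rates}

\subsubsection{Proof of Theorem \ref{thm:regular}}\label{sec:proof-regular}
The SIS statement follows from the general one by a change of time. Indeed, multiplying $\beta$ and $\rho$ by a suitable common constant makes them algebraically independent over $\Q(p)$.

Let $D\ge2$ be the degree of $G$. Suppose that $y$ is generated by a polynomial system $(F,h,x_0)$ of dimension $N$, and let $y_n=y^{(n)}(0)$. By Lemma \ref{lem:expansion}, $y_n$ belongs to the ring $\mathbb A=\Z[p][b,q]$, which by hypothesis is a polynomial ring over $\Z[p]$. On the other hand, $y_n=(\mathcal D^nh)(x_0)$, where $\mathcal D=\sum_iF_i\,\partial_{x_i}$.

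\smallskip
\noindent\emph{Step 1: Reduction modulo a prime.}
Let $\mathbb B\subset\R$ be the ring generated by $\mathbb A$, the coefficients of $F$ and $h$, and the coordinates of $x_0$. It is a domain, finitely generated over $\mathbb A$. By \cite[Proposition 5.23]{AM}, there is a nonzero $\mathfrak a\in\mathbb A$ with the following property: every homomorphism from $\mathbb A$ to an algebraically closed field that does not annihilate $\mathfrak a$ extends to $\mathbb B$.

Let $\mathfrak a_0\in\Z[p]$ be a nonzero coefficient of $\mathfrak a$. Take a maximal ideal of the ring obtained from $\Z[p]$ by inverting $6pD(D-1)\mathfrak a_0$. Its residue field $\F$ is finitely generated as a ring, and is therefore finite. The characteristic $\ell$ of $\F$ is at least $5$ and does not divide $D(D-1)$, and $p\ne0$ in $\F$. The reduction map $\mathbb A\to\F[b,q]$ extends to a homomorphism from $\mathbb B$ to the algebraic closure $\Omega$ of $\F(b,q)$. We keep the same symbols for the images.

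In characteristic $\ell$, the derivation $\mathcal D$ preserves the ideal of $\Omega[x]$ generated by the polynomials $(x_i-x_{0,i})^\ell$. The quotient has finite dimension $\ell^N$, and evaluation at $x_0$ factors through it. By the Cayley--Hamilton theorem, $(y_n)$ satisfies a nontrivial linear recurrence with constant coefficients in $\Omega$. Since $y_n\in\F[b,q]$, linear algebra allows us to take these coefficients in $\F[b,q]$.

Now set to zero, one at a time, the variables that belong to transitions outside the cycle. Before each substitution, divide the recurrence by the largest power of that variable that divides all its coefficients. The recurrence then remains nontrivial. We are left with the cycle model over the field $\K=\F(q_1,\dots,q_m)$, with generator $L_0+bL_1$, where $b$ is now a single indeterminate. The recurrence says that the series
\[
\mathcal G:=\sum_{n\ge0}z^{-n-1}\mu\big((L_0+bL_1)^n\nu_o\big)
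\]
satisfies $R\,\mathcal G=\tilde R$ for some polynomials $R\ne0$ and $\tilde R$ in $\K[z,b]$.

\smallskip
\noindent\emph{Step 2: Isolating two particles.}
With $\mathcal R=(z-L_0)^{-1}$, we have
\[
\mathcal G=\sum_{k\ge0}b^k\mathcal G_k(z),\qquad \mathcal G_k(z)=\mu\big(\mathcal R(L_1\mathcal R)^k\nu_o\big)\in\K(z).
\]
Thus $R\,\mathcal G=\tilde R$ holds in $\K(z)[[b]]$. Put $u=z+2q_j$. The function $\mathcal R\nu_o$ has no pole at $u=0$. Each of the other $k$ factors $\mathcal R$ has at most a simple pole there, since $L_0$ is diagonal in the monomials. So $u^k\mathcal G_k$ is regular at $u=0$, and after the substitution $b=us$ we have $\mathcal G\in\K[[u,s]]$. Divide the identity $R\,\mathcal G=\tilde R$ by the largest power of $u$ that divides $R(u-2q_j,us)$, and set $u=0$. This shows that
\begin{equation}\label{eq:rational}
\sum_{k\ge0}s^k\,\big(u^k\mathcal G_k\big)\big|_{u=0}\quad\text{is a rational function of }s.
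\end{equation}

We compute the coefficients. At $u=0$, the operator $u\mathcal R$ is the projection $\pi_2$ onto the monomials with eigenvalue $-2q_j$. The $q_l$ are independent indeterminates and $\ell\ge5$. So the only such monomials with at most three factors are the $\chi_B$ with $|B|=2$. By \eqref{eq:L1}, $L_1$ adds at most one factor. Hence \eqref{eq:sector} gives $\pi_2L_1\chi_B=\kappa J_0\chi_B$ for $|B|=2$. Also, with $g=(-2q_j-Q)^{-1}\nu$, formula \eqref{eq:L1} gives
\[
\pi_2L_1g_o=-\alpha g(a_1)\sum_{w\sim o}\chi_{\{o,w\}} .
\]
Let $H_n(v,w)$ be the sum of the coefficients of $J_0^n\chi_{\{v,w\}}$. By symmetry it takes the same value $H_n$ on all edges. For $k\ge1$ we obtain
\[
\big(u^k\mathcal G_k\big)\big|_{u=0}=-\alpha g(a_1)\,D\,(p\kappa)^2\,\kappa^{k-1}H_{k-1}.
\]
By \eqref{eq:resolvent},
\[
-2q_j\,g(a_1)=1+\prod_{l\ne j}\frac{q_l}{q_l-2q_j}.
\]
This expression and $1+\alpha$ both equal $2$ at $q_j=0$, so both are nonzero in $\K$. It follows from \eqref{eq:rational} that $H(\omega):=\sum_n(\omega/2)^nH_n$ is a rational function over $\K$.

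\smallskip
\noindent\emph{Step 3: The two-particle series is not rational.}
Let $\Gamma(v,w)$ be the generating function, in the variable $\omega$, of the walks from $v$ to $w$. It has a common value $\Gamma_0$ on the diagonal and a common value $\Gamma_1$ on edges, and $\Gamma_0=1+D\omega\Gamma_1$. The series $f(v,w)=\sum_n(\omega/2)^nH_n(v,w)$, for $v\ne w$, are the unique solution in $\K[[\omega]]$ of
\begin{equation}\label{eq:pair}
f(v,w)=1+\frac\omega2\Big(\sum_{\substack{v'\sim v\\ v'\ne w}}f(v',w)+\sum_{\substack{w'\sim w\\ w'\ne v}}f(v,w')-2\alpha\one_{\{v\sim w\}}f(v,w)\Big).
\end{equation}
Consider the function
\[
\tilde f(v,w)=\frac1{1-D\omega}\Big(1-\frac{(1+\alpha)\,\Gamma(v,w)}{\Gamma_0+\alpha\Gamma_1}\Big),
\]
defined for all $v,w$. For $v\ne w$ it satisfies
\[
\tilde f(v,w)=1+\frac\omega2\Big(\sum_{v'\sim v}\tilde f(v',w)+\sum_{w'\sim w}\tilde f(v,w')\Big),
\]
and for $v\sim w$ it satisfies $\tilde f(v,v)=-\alpha\tilde f(v,w)$. Thus it solves \eqref{eq:pair}. Evaluating it on an edge, with $\zeta=\Gamma_1/\Gamma_0$, gives
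\[
H(\omega)=\frac{1-\zeta}{(1-D\omega)(1+\alpha\zeta)} .
\]
Since $1+\alpha\ne0$, this relation can be solved for $\zeta$. So $\zeta$ is rational, and so is $\Gamma_0=(1-D\omega\zeta)^{-1}$.

On $\T_d$, the series $\zeta$ counts first-passage walks between neighbors, so $\zeta=\omega+(d-1)\omega\zeta^2$. Hence
\[
\big(1-2(d-1)\omega\zeta\big)^2=1-4(d-1)\omega^2 .
\]
The right-hand side has two distinct roots, because $\ell\nmid2(d-1)$. It is therefore not the square of a rational function, a contradiction.

On $\Z^d$, the number $N_n$ of closed walks of length $n$ is the constant term of $\sigma(x)^n$, where $\sigma(x)=\sum_i(x_i+x_i^{-1})$. Modulo $\ell$ we have $\sigma(x)^\ell=\sigma(x_1^\ell,\dots,x_d^\ell)$. For $0\le r<\ell$, all exponents in $\sigma^r$ lie strictly between $-\ell$ and $\ell$. Therefore $N_{\ell n+r}=N_nN_r$ in $\K$, and
\[
\Gamma_0(\omega)=\Gamma_0(\omega^\ell)\sum_{r<\ell}N_r\omega^r=\Gamma_0(\omega)^\ell\sum_{r<\ell}N_r\omega^r .
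\]
So $(1/\Gamma_0)^{\ell-1}$ is a polynomial of degree at most $\ell-1$. Being rational, $1/\Gamma_0$ must then be a polynomial of degree at most one. But $1/\Gamma_0=1-D\omega^2+\cdots$ and $D\ne0$ in $\K$, again a contradiction. \qed

\subsubsection{Proof of Theorem \ref{thm:ER}}\label{sec:proof-ER}
An \emph{exponential polynomial} is a finite sum $\sum_\gamma p_\gamma(t)e^{\gamma t}$, where $\gamma\in\C$ and the $p_\gamma$ are polynomials. Its \emph{exponents} are the $\gamma$ with $p_\gamma\ne0$. We identify exponential polynomials with their Taylor series, and a prime denotes differentiation in $t$.

\begin{lemma}\label{lem:HO}
Let $Y=\sum_{k\ge0}c^kY_k(t)$ be a formal series in $c$ whose coefficients are exponential polynomials. Suppose that $P(c,t,Y,Y',\dots,Y^{(r)})=0$ for a nonzero polynomial $P$. Then the exponents of all the $Y_k$ lie in a finitely generated subgroup of $(\C,+)$.
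\end{lemma}

\begin{proof}
Write $P[Y]$ for the left-hand side, and choose $P$ of minimal total degree in its last $r+1$ arguments. Let $P_0,\dots,P_r$ be the partial derivatives in these arguments. By minimality, the series $P_i[Y]$ do not all vanish. Let $k_0$ be the lowest power of $c$ occurring in any of them, and let $f_i(t)$ be the coefficient of $c^{k_0}$ in $P_i[Y]$. Then $\mathcal L=\sum_if_i(t)\,\partial_t^i$ is a nonzero differential operator, so its kernel has dimension at most $r$.

Let $k>k_0$ and $Y_{<k}=\sum_{l<k}c^lY_l$. Taylor's formula gives
\[
0=P[Y_{<k}]+\sum_iP_i[Y]\,(Y-Y_{<k})^{(i)}\pmod{c^{2k}} .
\]
Comparing the coefficients of $c^{k+k_0}$, we see that $-\mathcal LY_k$ is the coefficient of $c^{k+k_0}$ in $P[Y_{<k}]$.

Let $\mathcal H_k$ be the group generated by the exponents of $Y_0,\dots,Y_k$. The exponents of the $f_i$ and of $\mathcal LY_k$ lie in $\mathcal H_{k-1}$. Hence $\mathcal L$ annihilates the part $Z_k$ of $Y_k$ whose exponents lie outside $\mathcal H_{k-1}$. The $Z_k$ have disjoint sets of exponents, so the nonzero ones are linearly independent. At most $r$ of them are nonzero, and thus $\mathcal H_k$ is eventually constant.
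\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
Smoothness follows from Lemma \ref{lem:expansion}. By a change of time we may take $\rho=1$. Write $\lambda$ for the infection rate, and suppose that $y$ satisfies an algebraic differential equation.

\smallskip
\noindent\emph{Step 1: Expansion in the mean degree.}
For a finite rooted tree $\mathcal T$, let $y_{\mathcal T}(t)$ be the probability that the root is infected at time $t$ in the process on $\mathcal T$. This is an exponential polynomial. On any tree, write $L_1$ as a sum over oriented edges and expand $\mu((L_0+\lambda L_1)^n\nu_o)$. In each nonzero term, the edges used form a subtree that contains $o$ and has at most $n$ edges. Grouping the terms by this subtree gives
\[
y_{\mathcal T}=\sum_{\mathcal T'\subset\mathcal T}y^*_{\mathcal T'},
\]
where the sum is over subtrees containing the root. Here $y^*_{\mathcal T'}$ is a power series that depends only on the rooted isomorphism class of $\mathcal T'$. Its coefficients lie in $\Q[\lambda,p]$, and it is $O(t^k)$ if $\mathcal T'$ has $k$ edges. By induction, $y^*_{\mathcal T}-y_{\mathcal T}$ is a linear combination of the $y_{\mathcal T'}$ with fewer edges.

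In the Poisson tree, the expected number of subtrees that contain $o$ and are isomorphic to a given rooted tree $\mathcal T$ with $k$ edges is $c^k/|\Aut\mathcal T|$. The Taylor series of $y$ is therefore
\begin{equation}\label{eq:Yk}
Y=\sum_{k\ge0}c^kY_k,\qquad Y_k=\sum_{\mathcal T\text{ with }k\text{ edges}}\frac{y^*_{\mathcal T}}{|\Aut\mathcal T|} .
\end{equation}
The $Y_k$ are exponential polynomials, and each Taylor coefficient of $y$ is a polynomial in $(\lambda,p,c)$ over $\Q$.

\smallskip
\noindent\emph{Step 2: Reduction to algebraic $\lambda$.}
The coefficients of the differential equation solve a homogeneous linear system over $\Q(\lambda,p,c)$. So we may take them in $\Q[\lambda,p,c]$. Since $c$ is transcendental over $\Q(\lambda,p)$, the equation holds for $Y$ with $c$ as an indeterminate.

This last statement is a system of polynomial equations in $(\lambda,p)$ over $\Q$, which is equivalent to a finite subsystem by Hilbert's basis theorem. Add the conditions that $\lambda>0$, that $0<p\le1$, and that the differential equation is nonzero. The resulting semialgebraic set is nonempty and is defined over $\Q$. By the Tarski--Seidenberg transfer principle \cite{BCR}, it contains a point with real algebraic coordinates. We may thus assume that $\lambda$ is algebraic. By Lemma \ref{lem:HO}, the exponents of all the $Y_k$ lie in a finitely generated group.

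\smallskip
\noindent\emph{Step 3: Exponents that are too small.}
On a finite tree $\mathcal T$, the generator restricted to the configurations with at least one infected vertex is irreducible. By the Perron--Frobenius theorem, it has a real eigenvalue $-\gamma(\mathcal T)<0$ such that $e^{\gamma(\mathcal T)t}y_{\mathcal T}(t)$ has a finite positive limit as $t\to\infty$. Let $\gamma_k$ be the minimum of $\gamma(\mathcal T)$ over the trees with at most $k$ edges. By Lemma \ref{lem:star},
\begin{equation}\label{eq:small}
0<\gamma_k\le e^{-c_2\sqrt k}\qquad\text{for large }k.
\end{equation}
In particular, the set $\mathcal K=\{k\geq 1:\gamma_k<\gamma_{k-1}\}$ is infinite. Let $k\in\mathcal K$. Trees with fewer than $k$ edges contribute to $Y_k$ only terms that decay faster than $e^{-\gamma_kt}$. The functions $y_{\mathcal T}$ of trees with $k$ edges enter \eqref{eq:Yk} with positive coefficients. So $e^{\gamma_kt}Y_k(t)$ has a positive limit, and $-\gamma_k$ is an exponent of $Y_k$.

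It follows that the $\gamma_k$, $k\in\mathcal K$, generate a finitely generated group. Each $-\gamma_k$ is an eigenvalue of a matrix $M_0+\lambda M_1$, where $M_0$ and $M_1$ have integer entries and absolute row sums at most $2(k+1)$. These numbers are therefore algebraic, and they lie in a single number field, of degree $n_0$ say.

Choose an integer $a\ge1$ such that $a\lambda$ is an algebraic integer. Then $-a\gamma_k$ is a nonzero algebraic integer. Each of its conjugates is an eigenvalue of $a(M_0+\lambda'M_1)$ for a conjugate $\lambda'$ of $\lambda$, and so has modulus at most $Ck$, where $C\geq1$ does not depend on $k$. The product of the conjugates is a nonzero integer. Hence $a\gamma_k\ge(Ck)^{1-n_0}$ for all $k\in\mathcal K$, which contradicts \eqref{eq:small}.
\end{proof}

\section{Proof of the Infinite Rank Property}\label{sec:rank}

In this section we prove Proposition \ref{prop:rank}. We first show that $J_+$, $J_0$ and $J_-$ can be obtained separately from commutators of $L_0$ and $L_1$.

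\begin{lemma}\label{lem:split}
In the setting of Proposition \ref{prop:rank}, there are Lie polynomials $R_+,R_0,R_-$, not depending on the graph, such that $R_*(L_0,L_1)\chi_A=J_*\chi_A$ for all finite $A$ and $*\in\{+,0,-\}$.
\end{lemma}

\begin{proof}
The operator $L_1$ is a sum, over oriented edges $(v,w)$, of copies of one operator acting on the coordinates $\eta_v,\eta_w$. On such an operator, $\ad L_0$ acts as the commutator with $Q\otimes1+1\otimes Q$. This action is diagonalizable, and its set $\Theta$ of eigenvalues is finite and contains $0$ and $\pm q_j$. For $\vartheta\in\Theta$, let $p_\vartheta$ be a polynomial equal to $1$ at $\vartheta$ and to $0$ on the rest of $\Theta$. Put $L_1^\vartheta=p_\vartheta(\ad L_0)L_1$, which is a Lie polynomial in $L_0,L_1$. Then
\[
L_1=\sum_{\vartheta\in\Theta}L_1^\vartheta,\qquad [L_0,L_1^\vartheta]=\vartheta L_1^\vartheta .
\]
Consequently, if $L_0f=\gamma f$, then $L_1^\vartheta f$ is the component of $L_1f$ in the eigenspace of $L_0$ with eigenvalue $\gamma+\vartheta$.

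Since the $q_l$ are linearly independent over $\Q$, the eigenspace with eigenvalue $-kq_j$ is spanned by the $\chi_A$ with $|A|=k$. By \eqref{eq:sector}, the operators $L_1^{-q_j}$, $L_1^0$ and $L_1^{q_j}$ thus act on $\chi_A$ as $-\kappa\alpha J_+$, $\kappa J_0$ and $\kappa J_-$. As $\kappa\alpha\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
The coefficient of $\phi$ in $\nu$ is $\alpha\ne0$, so there is a polynomial $\Pi$ with $\Pi(L_0)\nu_o=\chi_{\{o\}}$. It is convenient to index from $0$. For $n\geq0$, set
\[
P_n:=(\ad R_0)^nR_-,\qquad W_n:=\big((\ad R_0)^nR_+\big)\,\Pi(e_0).
\]
Each $P_n$ is a Lie polynomial. Only sets of one or two vertices arise in the computation of $\Lambda(P_nW_k)$.

In the basis $(\chi_A)$, the operator $J_0$ acts on singletons by the adjacency matrix $\Am$ of $G$. On pairs it acts by a symmetric matrix $\Hm$. The off-diagonal entries of $\Hm$ equal $1$ for two pairs that differ by moving one vertex along an edge, and $0$ otherwise. The operator $J_+$ maps singletons to pairs by the matrix
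\[
\Cm(\{v,w\},u)=\one_{\{v\sim w\}}\one_{\{u\in\{v,w\}\}},
\]
and $J_-$ maps pairs to singletons by the transpose $\Cm^{\top}$. Hence $(\ad J_0)^nJ_+$ maps singletons to pairs by
\[
\Tm_n:=\sum_{i=0}^n\binom ni\,\Hm^i\,\Cm\,(-\Am)^{n-i},
\]
and $(\ad J_0)^nJ_-$ maps pairs to singletons by
\[
\sum_{i=0}^n\binom ni\,\Am^{n-i}\,\Cm^\top(-\Hm)^i=(-1)^n\,\Tm_n^\top .
\]
All these matrices have finitely many nonzero entries in each row and column. For a pair $B$, let $U_n(B):=\sum_u\Tm_n(B,u)$. Since $\mu(\chi_{\{u\}})=p\kappa$ for every $u$,
\[
\Lambda(P_nW_k)=(-1)^np\kappa\ \E\sum_BU_n(B)\,\Tm_k(B,o).
\]

Apply the mass transport principle to
\[
M(G,u,v)=\frac12\sum_{w\ne v}U_n(\{v,w\})\,\Tm_k(\{v,w\},u).
\]
This function is signed, but the sums involved are bounded in absolute value by a polynomial in the size of a ball of fixed radius around $o$, and so are integrable. We obtain
\begin{equation}\label{eq:gram}
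\Lambda(P_nW_k)=(-1)^n\,\frac{p\kappa}2\ \E\sum_{w\ne o}U_n(\{o,w\})\,U_k(\{o,w\}).
\end{equation}
Up to nonzero row factors, $[\Lambda(P_nW_k)]_{0\le n,k<K}$ is thus the Gram matrix of $U_0,\dots,U_{K-1}$. It remains to show that these functions are linearly independent in the corresponding $L^2$ space.

The matrix $\Cm$ creates a pair at distance one, and each factor $\Hm$ increases the distance by at most one. So $U_n(\{v,w\})=0$ if the distance between $v$ and $w$ exceeds $n+1$. If the distance is exactly $n+1$, then only the term $\Hm^n\Cm$ contributes, and only through products of off-diagonal entries of $\Hm$. These products are nonnegative. At least one is positive, as we see by moving one vertex of the pair along a geodesic. Hence $U_n(\{v,w\})>0$ in this case.

Now consider a linear combination $\sum_{n\le r}\varsigma_nU_n$ with $\varsigma_r\ne0$. It is nonzero at every pair $\{o,w\}$ at distance $r+1$. By Assumption \ref{assu:graph}, such a pair exists with positive probability. The Gram matrix in \eqref{eq:gram} is therefore positive definite, and \eqref{eq:rank} follows.
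\end{proof}

\appendix

\section{The Exact Closure in the Absence of Reinfection}\label{app:closure}

We prove that (a) implies (b) in Corollary \ref{cor:dichotomy}, by the edge-based argument of \cite{KN,MSV}. Let $\psi$ and $\hat\psi$ be the probability generating functions of $\theta$ and $\hat\theta$. Let $Q$ be the rate matrix of the spontaneous transitions on $\X\setminus\{S\}$, and put $r_a(t)=\beta_tb_{SEa}$.

Construct the process from independent Poisson clocks. For a vertex $v\ne o$, run the process on the subtree formed by $v$ and its descendants. Say that $v$ \emph{fires} when, in this process, it attempts to infect its parent. This happens at rate $r_a(t)$ while $v$ is in state $a$. Let $\vartheta(t)$ be the probability that $v$ has not fired by time $t$, and let $\varphi_a(t)$ be the probability that, in addition, $v$ is in state $a$.

A susceptible vertex has never been in any other state, so it has had no effect on the subtrees of its children. Hence a vertex is susceptible at time $t$ if and only if it was susceptible initially and none of its children has fired. This applies to $o$ in the whole tree, and to $v$ in its subtree. The subtrees of the children are independent, so
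\[
\varphi_S=(1-p)\hat\psi(\vartheta),\qquad \P(X_o(t)=S)=(1-p)\psi(\vartheta(t)).
\]
A vertex leaves $S$ only for $E$, and afterwards it makes only spontaneous transitions. Therefore, for $a\ne S$,
\[
\dot\vartheta=-\sum_{i\in\mathcal I}r_i\varphi_i,\qquad
\dot\varphi_a=\sum_{a'\ne S}\varphi_{a'}Q(a',a)-r_a\varphi_a+\one_{\{a=E\}}(1-p)\,\hat\psi'(\vartheta)\sum_{i\in\mathcal I}r_i\varphi_i ,
\]
with $\vartheta(0)=1$ and $\varphi_a(0)=p\one_{\{a=E\}}$. The function $\hat\psi'$ is Lipschitz on $[0,1]$, and we extend it to a Lipschitz function on $\R$. The right-hand side is then locally Lipschitz, and the probabilities above are a solution on $[0,T]$. So the system is well posed. With the output $1-(1-p)\psi(\vartheta)$, it is an exact closure of dimension $|\X|$. It is polynomial when $\beta$ is constant and $\theta$ has finite support. \qed

\section{Decay Rates on Stars}\label{app:star}

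Long survival on stars is well known; see \cite{BBCS}. We include a short proof of the weak form used in \eqref{eq:small}.

\begin{lemma}\label{lem:star}
For the SIS model with infection rate $\lambda>0$ and recovery rate $1$, there is $c_2>0$ such that the star $\mathcal T_k$ with $k$ leaves satisfies $\gamma(\mathcal T_k)\le e^{-c_2\sqrt k}$ for all large $k$.
\end{lemma}

\begin{proof}
Let $\epsilon=(1-e^{-\lambda/2})/5$, and call a configuration \emph{good} if at least $\epsilon k$ leaves are infected. We claim that, from any good configuration, the configuration at time $1$ is good with probability at least $1-e^{-c_3\sqrt k}$, for some $c_3>0$ and all large $k$. The process then survives until time $n$ with probability at least $(1-e^{-c_3\sqrt k})^n$, and the lemma follows.

Use the graphical construction on $[0,1]$, and call a leaf \emph{steady} if it has no recovery mark. This has probability $e^{-1}>1/4$. Put $n_k=\lceil\sqrt k\rceil$, and divide $[0,1]$ into $4n_k+2$ equal intervals. By standard binomial and Poisson bounds, the following events all hold, except with probability $e^{-c_4\sqrt k}$.
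\begin{itemize}
\item At least $k/4$ leaves are steady, and at least $\epsilon k/4$ initially infected leaves are steady.
\item The center has at most $n_k$ recovery marks.
\item Every interval contains an arrow into the center from a steady, initially infected leaf.
\end{itemize}
On these events, the center is infected throughout any interval, other than the first, such that neither it nor its predecessor contains a recovery mark of the center. There are at least $2n_k+1$ such intervals, and their total length is at least $1/2$.

The arrows out of the center are independent of everything used so far. Thus each steady leaf, independently, receives an arrow during these intervals with probability at least $5\epsilon$, and it is then infected at time $1$. The expected number of such leaves is at least $5\epsilon k/4$. Their number is therefore at least $\epsilon k$, except with probability exponentially small in $k$. This proves the claim.
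\end{proof}

\end{document}
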